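# Completing the square: a short proof of Mironov's theorem on commuting operators of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mironov proved that, for a cubic polynomial $V=\alpha_3x^3+\cdots$, the operator $(\partial^2+V)^2+g(g+1)\alpha_3x$ belongs to a commuting pair of rank two whose spectral curve is generically smooth of genus $g$. We give a short elementary proof of the whole statement. One identity, $B^2=Q^2(L-z)+F$, yields the commuting operator, the curve and the rank. Smoothness follows because, in a limit, $F$ is a product of two consecutive terms of a Sturm sequence. The same identity gives short proofs of the other two theorems of Mironov's paper.

## 1. The theorem and earlier work

Write $\partial=d/dx$. Primes denote derivatives in $x$. For commuting ordinary differential operators $L$ and $M$, the *spectral curve* consists of the pairs $(z,w)$ for which the system
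$$L\psi=z\psi,\qquad M\psi=w\psi$$
has a nonzero solution. The *rank* is the dimension of the solution space at a generic point of the curve.

**Theorem A.** *Let $g\ge1$, let $\alpha_0,\dots,\alpha_3\in\mathbb C$ with $\alpha_3\neq0$, and put*
$$L=(\partial^2+\alpha_3x^3+\alpha_2x^2+\alpha_1x+\alpha_0)^2+g(g+1)\alpha_3x .$$

1. *There are a monic operator $M$ of order $4g+2$ with polynomial coefficients and a monic polynomial $F$ of degree $2g+1$ such that $LM=ML$ and $M^2=F(L)$.*
2. *The spectral curve is $w^2=F(z)$. At each of its points the joint eigenspace has dimension two, so the pair has rank two.*
3. *For a nonempty Zariski open set of parameters, $F$ has distinct roots, so the curve is a nonsingular hyperelliptic curve of genus $g$. More precisely, for every fixed $(\alpha_0,\alpha_2,\alpha_3)$ there are at most $g(2g+1)$ exceptional values of $\alpha_1$.*

Apart from the refinements in parts 2 and 3, this is Mironov's main theorem [M1, Theorem 3]. It extends Dixmier's genus one example [D] to every genus.

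### Earlier proofs

Mironov's proof rests on Krichever's theory of higher rank Baker–Akhiezer functions and on the Krichever–Novikov deformation of Tyurin parameters [K, KN]. He constructs a polynomial $Q(x,z)$, proves that its roots in $z$ are distinct, and verifies Krichever's equations at those roots. The general theory then supplies $M$.

For smoothness he expands $F$ to first order in $\alpha_3$ and analyses two coupled recurrences. In the 2011 arXiv text, that analysis ends by declaring $g^2+g=3s^2$ impossible for integers $2\le s<g$. Since $(g,s)=(3,2)$ is a solution, an independent proof of this part is useful. I have not compared the journal version.

Oganesyan [O1] later gave an alternative proof of Mironov's results on self-adjoint operators of rank two, avoiding Krichever's theory. His abstract describes the proof as simpler and the results as slightly weaker. I know that paper only through its abstract. In his related work on matrix operators [O2], he writes $M$ as a polynomial in $L$ with operator coefficients and expands $[L,M]$ to obtain recurrences. I know of no argument for generic smoothness in arbitrary genus other than Mironov's.

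### What is new

The proof below covers the full theorem. Its only input from the theory of differential operators is the existence and uniqueness theorem for linear ODEs. There are two simplifications.

* **Commutation, the curve and the rank come from squaring one second order operator $B$.** It is known that $B-w$ divides $L-z$ on the right [M1, M2]. We use the symmetric form $Q^2(L-z)=(B+w)(B-w)$, which shows at once that $B$ preserves $\ker(L-z)$. No commutator is expanded, and no information about the roots of $Q$ is needed.
* **Smoothness reduces to counting sign changes.** As $\alpha_1\to\infty$, the rescaled polynomial $F$ tends to a product of two polynomials with interlacing real zeros. This also gives the bound in part 3.

The expressions (2) and (3) and the recurrence (5) below are Mironov's [M1], and we derive them afresh. Computing $F$ by evaluation at one point appears in [M2]. Sturm sequences are a classical tool for the Lamé equation [WW, Chapter XXIII]; see also [CKLT].

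Section 2 is the complete proof of Theorem A. Section 3 is a supplement proving Theorems 1 and 2 of [M1].

## 2. Proof of Theorem A

### Step 1. Completing the square

**Lemma.** *Let $V,W,Q$ be smooth functions of $x$ and let $z\in\mathbb C$. Put*
$$L=(\partial^2+V)^2+W,\qquad B_Q=Q\partial^2-Q'\partial+QV+\tfrac12Q''.$$
*Then*
$$B_Q^2=Q^2(L-z)+F_Q,\tag{1}$$
*where $F_Q$ is the function*
$$F_Q=(z-W)Q^2+V\bigl(2QQ''-(Q')^2\bigr)+V'QQ'+\tfrac12QQ^{(4)}-\tfrac12Q'Q'''+\tfrac14(Q'')^2.\tag{2}$$
*Moreover $F_Q'=Q\cdot T(Q)$, where*
$$T=\tfrac12\partial^5+2V\partial^3+3V'\partial^2+(V''+2z-2W)\partial-W'.\tag{3}$$

*Proof.* For any function $U$, put $B=Q\partial^2-Q'\partial+U$ and $S=2U-Q''$. Then
$$\partial\circ B=Q\partial^3+(U-Q'')\partial+U',$$
$$\partial^2\circ B=Q\partial^4+Q'\partial^3+(U-Q'')\partial^2+S'\partial+U'',$$
and therefore
$$B^2=Q^2\partial^4+QS\,\partial^2+(QS'-Q'S)\,\partial+QU''-Q'U'+U^2.\tag{4}$$
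For $B=B_Q$ we have $S=2QV$, so the first three terms of (4) equal $Q^2(\partial^4+2V\partial^2+2V'\partial)$. These are the terms of positive order in $Q^2(L-z)$. Hence $B_Q^2-Q^2(L-z)$ is the function
$$QU''-Q'U'+U^2-Q^2(V''+V^2+W-z).$$
Substituting $U=QV+\frac12Q''$ gives (2). Differentiating (2) gives $Q\cdot T(Q)$. ∎

### Step 2. Making $F_Q$ independent of $x$

Now take $V=\alpha_3x^3+\alpha_2x^2+\alpha_1x+\alpha_0$ and $W=g(g+1)\alpha_3x$. Then $T$ is triangular on monomials:
$$\begin{aligned}T(x^n)={}&-\alpha_3(2n+1)(g-n)(g+n+1)\,x^n+2n(z+\alpha_2n^2)\,x^{n-1}\\&+\alpha_1n(n-1)(2n-1)\,x^{n-2}+2\alpha_0(x^n)'''+\tfrac12(x^n)^{(5)}.\end{aligned}$$
The diagonal entry vanishes for $n=g$ and is nonzero for $0\le n<g$. So $T(Q)=0$ has a solution $Q=\sum_{n=0}^g q_nx^n$ with $q_g=1$. Explicitly, put $q_n=0$ for $n>g$, and for $n=g-1,\dots,0$ put
$$\begin{aligned}q_n=\frac{c_n}{\alpha_3}\Bigl[&\,2\bigl(z+\alpha_2(n+1)^2\bigr)q_{n+1}+\alpha_1(n+2)(2n+3)\,q_{n+2}\\&+2\alpha_0(n+2)(n+3)\,q_{n+3}+\frac{(n+5)!}{2\,(n+1)!}\,q_{n+5}\Bigr],\end{aligned}\tag{5}$$
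where
$$c_n=\frac{n+1}{(2n+1)(g-n)(g+n+1)}>0.$$
For $0\le n\le g$, the coefficient $q_n$ is a polynomial in $z$ of degree exactly $g-n$. Thus we can also write $Q=\sum_{j=0}^gQ_j(x)z^j$, where $Q_g$ is the nonzero constant $\kappa=\prod_{n=0}^{g-1}(2c_n/\alpha_3)$.

By the Lemma, $F_Q$ does not depend on $x$. Call it $F(z)$. Setting $x=0$ in (2) gives
$$F(z)=zq_0^2+\alpha_1q_0q_1+\alpha_0(4q_0q_2-q_1^2)+12q_0q_4-3q_1q_3+q_2^2.\tag{6}$$
This is a polynomial with leading term $\kappa^2z^{2g+1}$.

### Step 3. The commuting operator, the curve and the rank

Define
$$M=\sum_{j=0}^gB_{Q_j}L^j.\tag{7}$$
This operator has polynomial coefficients and leading term $\kappa\,\partial^{4g+2}$.

Fix $z\in\mathbb C$, write $B=B_{Q(\cdot,z)}$, and let $E_z=\ker(L-z)$, a four-dimensional space of entire functions. Since $B_Q$ is linear in $Q$, we have $M=B$ on $E_z$. Since $Q(\cdot,z)$ is a nonzero polynomial, (1) gives
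$$E_z=\ker\bigl(B^2-F(z)\bigr).$$
The operator $B$ commutes with $B^2-F(z)$, so it preserves $E_z$. Hence $M$ preserves $E_z$, and $M^2=F(z)$ there.

It follows that $LM-ML$ and $M^2-F(L)$ annihilate every $E_z$. The sum of these spaces is infinite-dimensional, whereas a nonzero differential operator has a finite-dimensional kernel. Therefore
$$LM=ML,\qquad M^2=F(L).$$

The joint eigenspace at $(z,w)$ is $E_z\cap\ker(B-w)$. It is zero unless $w^2=F(z)$. If $w^2=F(z)$, consider the second order equation $B\psi=w\psi$ on a disc where $Q(\cdot,z)$ does not vanish. Its solution space has dimension two. By (1), all its solutions satisfy $L\psi=z\psi$, so they extend to elements of $E_z$. Thus the joint eigenspace has dimension two.

The monic operator $M/\kappa$ and the monic polynomial $F/\kappa^2$ satisfy parts 1 and 2.

### Step 4. Smoothness

Fix $\alpha_0,\alpha_2,\alpha_3$. Put
$$\alpha_1=-\alpha_3t^2,\qquad z=\alpha_3t\zeta,$$
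and let $t\to+\infty$. Multiply (5) by $t^{n-g}$. Descending induction shows that $t^{n-g}q_n$ converges coefficientwise to a polynomial $p_n(\zeta)$, where $p_{g+1}=0$, $p_g=1$ and
$$p_n=c_n\bigl(2\zeta\,p_{n+1}-(n+2)(2n+3)\,p_{n+2}\bigr)\qquad(0\le n<g).$$
Only the first two terms of (6) survive in the limit:
$$\frac{F(\alpha_3t\zeta)}{\alpha_3t^{2g+1}}\longrightarrow p_0\,p_{-1},\qquad\text{where }p_{-1}:=\zeta p_0-p_1.\tag{8}$$
For every $n$ with $-1\le n<g$ we now have
$$p_n=a_n\zeta\,p_{n+1}-b_n\,p_{n+2}\qquad\text{with }a_n,b_n>0.\tag{9}$$
In particular, $p_n$ is real of degree $g-n$ with positive leading coefficient.

We claim that the zeros of $p_n$ are real and simple, and are strictly separated by those of $p_{n+1}$. This is clear for $n=g-1$. Suppose it holds for $n+1$, and let $\xi_1>\dots>\xi_m$ be the zeros of $p_{n+1}$. Then $p_{n+2}(\xi_i)$ has sign $(-1)^{i-1}$, so by (9) $p_n(\xi_i)$ has sign $(-1)^i$. Also $p_n$ is positive near $+\infty$ and has sign $(-1)^{m+1}$ near $-\infty$. So $p_n$ has a zero in each of the $m+1$ open intervals cut out by the $\xi_i$. Its degree is $m+1$, and the claim follows.

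Hence $p_0p_{-1}$ has $2g+1$ distinct zeros $\zeta_i$. By (8), the roots of $F$ are $z_i=\alpha_3t(\zeta_i+o(1))$, and they are distinct for large $t$.

By (5) and (6), the discriminant $\Delta=\prod_{i<j}(z_i-z_j)^2$ of $F/\kappa^2$ is a polynomial in $\alpha_0,\alpha_1,\alpha_2,\alpha_3^{\pm1}$. We have shown that it is not identically zero, which proves generic smoothness.

Finally, $\Delta\sim Ct^{2g(2g+1)}$ with $C\ne0$. So for each fixed $(\alpha_0,\alpha_2,\alpha_3)$, the degree of $\Delta$ in $\alpha_1$ is exactly $g(2g+1)$. This proves part 3 and Theorem A. ∎

### Remarks

**Examples.** Take $V=x^3+\alpha_0$ and $H=\partial^2+V$. For $g=1$ we get $Q=x+z$, and (7) is Dixmier's operator
$$M=HL+xH-\partial=H^3+\tfrac32(xH+Hx).$$
For $g=2$ we get $Q=x^2+zx/3+z^2/9$, and (6) gives $81F=z^5+27\alpha_0z^2+81$, in agreement with [M1].

**The limit.** Up to a constant factor, $p_0p_{-1}$ is the spectral polynomial of the Lamé operator $-\partial^2+g(g+1)\wp$ with $(\wp')^2=4\wp^3-4\wp$; compare [M2, Theorem 9]. This motivates the choice of limit, but the proof does not use it.

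## 3. Supplement: Mironov's other two theorems

The setting is that of [M1]. Let $L=\partial^4+f_2\partial^2+f_1\partial+f_0$ commute with a monic operator $M$ of order $4g+2$, both with smooth coefficients on an interval. Suppose that $M^2=F(L)$ with $\deg F=2g+1$, and that the pair has rank two. Near any given $x$, the joint eigenfunctions at a generic point $(z,w)$ of the spectral curve are the solutions of an equation
$$\psi''=\chi_1(x,z,w)\,\psi'+\chi_0(x,z,w)\,\psi.\tag{10}$$
Let $*$ denote the $\mathbb C$-linear formal adjoint. The condition $L^*=L$ means that $f_1=f_2'$, or equivalently that $L=(\partial^2+V)^2+W$ for some $V,W$.

**Theorem B** ([M1, Theorems 1 and 2]). *We have $L^*=L$ if and only if $\chi_1(x,z,w)=\chi_1(x,z,-w)$. In that case there is a monic polynomial $Q$ of degree $g$ in $z$, with coefficients depending on $x$, such that*
$$\chi_1=\frac{Q'}{Q},\qquad\chi_0=\frac wQ-\frac{Q''}{2Q}-V,\qquad F(z)=F_Q.\tag{11}$$

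The first assertion was conjectured by Novikov and proved for $g=1$ by Grinevich and Novikov; see [M1].

*Proof.* Repeated right division by $L$ gives $M=\sum_{j=0}^gR_jL^j$, where each $R_j$ has order at most three and $R_g$ is monic of order two. Put
$$N=L-z,\qquad R=\sum_{j=0}^g z^jR_j=b\,\partial^3+Q\,\partial^2+a\,\partial+U.$$
The coefficients of $R$ are polynomials in $z$, and $Q$ is monic of degree $g$. We have $M=AN+R$ for some operator $A$. Thus $R$ agrees with $M$ on $\ker N$, so it preserves this space and satisfies $R^2=F(z)$ there. We show that both conditions of the theorem are equivalent to $b=0$.

*If $b=0$, then both conditions and (11) hold.* The operator $R^2-F(z)-Q^2N$ has order at most three and annihilates $\ker N$. Elements of $\ker N$ take arbitrary values $\psi,\psi',\psi'',\psi'''$ at any given point, so
$$R^2=Q^2N+F(z).$$
We compare coefficients. The factor $Q$ can be cancelled because it is monic in $z$.

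* The coefficient of $\partial^3$ gives $2Q(Q'+a)=0$. So $a=-Q'$, and (4) applies to $R$.
* The coefficient of $\partial^2$ gives $S=Qf_2$. So $R=B_Q$ with $V=f_2/2$.
* The coefficient of $\partial$ gives $f_1=f_2'$. So $L^*=L$.

Now (1) gives $F=F_Q$, and the equation $B_Q\psi=w\psi$ gives the rest of (11). In particular, $\chi_1$ does not depend on $w$.

*If $L^*=L$, then $b=0$.* We have $(M^*)^2=F(L)=M^2$, so $D=M-M^*$ satisfies $MD+DM^*=0$. Both $M$ and $M^*$ are monic, so comparing leading coefficients forces $D=0$. Hence $NM=M^*N$, that is,
$$N(A-A^*)N=R^*N-NR.$$
The left side is zero or has order at least eight. The right side is $-2b\,\partial^7$ plus terms of lower order. So $b=0$.

*If $\chi_1$ is invariant, then $b=0$.* Otherwise $b(x_0,z)\ne0$ for some $x_0$ and generic $z$. Work near $x_0$. Reduce $R\psi=w\psi$ by means of (10) and take the coefficient of $\psi'$:
$$b\,(\chi_0+\chi_1^2+\chi_1')+Q\chi_1+a=0.$$
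This shows that $\chi_0$ is also invariant under $w\mapsto-w$. The joint eigenspaces at $(z,w)$ and $(z,-w)$ then coincide, which is impossible for $w\ne0$. ∎

## References

[CKLT] Z. Chen, T.-J. Kuo, C.-S. Lin, K. Takemura, *Real-root property of the spectral polynomial of the Treibich–Verdier potential and related problems*, arXiv:1610.02216.

[D] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968), 209–242.

[K] I. M. Krichever, *Commutative rings of ordinary linear differential operators*, Funct. Anal. Appl. 12 (1978), 175–185.

[KN] I. M. Krichever, S. P. Novikov, *Holomorphic bundles over algebraic curves and non-linear equations*, Russian Math. Surveys 35:6 (1980), 53–79.

[M1] A. E. Mironov, *Self-adjoint commuting differential operators and commutative subalgebras of the Weyl algebra*, arXiv:1107.3356. Journal version: *Self-adjoint commuting ordinary differential operators*, Invent. Math. 197 (2014), 417–431. Theorem numbers refer to the arXiv text.

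[M2] A. E. Mironov, *Periodic and rapid decay rank two self-adjoint commuting differential operators*, arXiv:1302.5735.

[O1] V. S. Oganesyan, *Alternative proof of Mironov's results on commuting self-adjoint operators of rank 2*, Sibirsk. Mat. Zh. 59:1 (2018), 130–135.

[O2] V. S. Oganesyan, *Matrix commuting differential operators of rank 2*, arXiv:1610.02367.

[WW] E. T. Whittaker, G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
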